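\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfP}{{\mathbb P}}
\newcommand{\bfR}{{\mathbb R}}
\newcommand{\bfQ}{{\mathbb Q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\FT}[1]{{\mathcal F}_{\mathrm{Td}^{#1}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Chow stability at prescribed levels]
{Hilbert series and Chow stability of K\"ahler--Einstein manifolds at prescribed levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


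\begin{abstract}
A K\"ahler--Einstein Fano manifold with a non-vanishing higher Futaki invariant has only finitely many Chow semistable pluri-anticanonical embeddings. We show that finiteness is the only restriction. For every finite set $S$ of positive integers there is a K\"ahler--Einstein toric Fano manifold whose $k$-th anticanonical embedding is Chow polystable for $k\in S$ and Chow unstable for all other $k$. The index of the first non-vanishing higher Futaki invariant, which is always even, can be prescribed at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Fano manifold of dimension $m$. We say that $M$ is Chow polystable, semistable or unstable \emph{at level $k$} if $K_M^{-k}$ is very ample and the Chow point of the embedding by $H^0(M,K_M^{-k})$ has the corresponding property. By the work of Zhang \cite{Zhang}, polystability at level $k$ amounts to the existence of a balanced metric in $c_1(K_M^{-k})$.

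Suppose that $M$ carries a K\"ahler--Einstein metric. If its automorphism group is discrete, Donaldson \cite{Don} proved that $M$ is Chow stable at all large levels. In general there is an obstruction, found by Mabuchi \cite{Mab1}. Futaki \cite{Fut} expressed it by $m$ characters $\FT{1},\dots,\FT{m}$ of the Lie algebra $\mathfrak h(M)$ of holomorphic vector fields. The first of them is the classical Futaki invariant, and the others are called the higher Futaki invariants. When they all vanish, $M$ is Chow polystable at all large levels \cite{Mab2}.

Futaki, Ono and Sano \cite{FOS} related these characters, for toric $M$, to the first variation of the Hilbert series. They asked whether the vanishing of $\FT{1}$ on a manifold with a canonical metric forces the vanishing of the others. Ono, Sano and Yotsutani \cite{OSY} showed that it does not, using a toric K\"ahler--Einstein manifold of dimension seven due to Nill and Paffenholz \cite{NP}. On that manifold the obstruction is as simple as it can be: $\FT{2}$ is already non-zero, and every level is unstable (Example \ref{NPex} below).

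The obstruction thus has two descriptions, by the characters $\FT{p}$ and by the levels $k$, and in each of them one may ask whether a bounded amount of information is enough. Does the vanishing of the first few characters, or Chow stability at the first few levels, imply asymptotic Chow stability of a K\"ahler--Einstein manifold? Is stability at one level inherited by its multiples? More generally, which sets of stable levels occur? The main result of this paper settles these questions, the last one for manifolds on which the obstruction does not vanish.

\begin{theorem}\label{main}
Let $S$ be a finite set of positive integers and let $r\ge1$ be an integer. There is a toric Fano manifold $M$, admitting a K\"ahler--Einstein metric, with the following properties.
\begin{enumerate}
\item[(a)] $M$ is Chow polystable at every level $k\in S$, and Chow unstable at every level $k\notin S$.
\item[(b)] $\FT{p}=0$ for $1\le p<2r$, and $\FT{2r}\ne0$.
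\end{enumerate}
\end{theorem}

Conversely, on any K\"ahler--Einstein Fano manifold with non-vanishing obstruction, the set of semistable levels is finite and the first non-zero character has even index (Proposition \ref{converse}). So Theorem \ref{main} realizes every possibility. For instance, a K\"ahler--Einstein manifold can have balanced metrics at the levels $1,\dots,100$ and at no higher level, or at the level $100$ alone. When the obstruction vanishes, the set of polystable levels has finite complement. We do not determine which such sets occur.

For toric manifolds the obstruction at a single level is Ono's condition on the sum of the lattice points of a dilate of the moment polytope \cite{Ono}. This sum is a polynomial in the level, so its vanishing at a number of levels depending on $m$ implies its vanishing at all levels; see \cite{RTZ} and \cite{JR}. Theorem \ref{main} shows that the dependence on $m$ cannot be removed. In the opposite direction, Delcroix, Lee and Yotsutani \cite{DLY} recently found, for each given level, asymptotically Chow polystable polarizations of a spherical variety which are unstable at that level.

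Our manifolds are $\bfP^1$-bundles over products of projective spaces. They belong to the class studied by Koiso and Sakane \cite{KS}, as does the example of Nill and Paffenholz. As in that example, we obtain the K\"ahler--Einstein metric by making the Duistermaat--Heckman density even for a reason other than a symmetry of the manifold. Three further things have to be arranged.

\smallskip
$\bullet$ The Chow weight must vanish exactly at the levels in $S$. We obtain this from multiplicative relations among binomial coefficients. They are produced by the pigeonhole principle, applied to primes $p$ for which several linear forms in $p$ have no large prime factor.

$\bullet$ The vanishing of the weight does not by itself give stability. We choose the relations so sparse that the bundle is almost untwisted, and then construct the balanced metrics directly.

$\bullet$ The weight must not vanish at any of the infinitely many other levels. This follows from a perturbation estimate which is uniform in the level.
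\smallskip

This paper is organized as follows. In section 2 we recall the obstructions and prove the converse of Theorem \ref{main}. In section 3 we compute the Hilbert series of our bundles and give a criterion for their Chow polystability. Section 4 contains the estimates for the weights, and section 5 the arithmetic. In section 6 we prove Theorem \ref{main} and restate it in terms of the Hilbert series. Section 7 is devoted to examples.

\section{Obstructions to Chow semistability at a given level}

An embedding of $M$ by a basis $\{s_a\}$ of $H^0(M,K_M^{-k})$ is called \emph{balanced} if the matrix
\begin{equation}\label{balanced}
\left(\int_M \frac{s_a\overline{s_b}}{\sum_c|s_c|^2}\ \omega_{\mathrm{FS}}^m\right)_{a,b}
\end{equation}
is scalar. Here $\omega_{\mathrm{FS}}$ is the induced Fubini--Study form.

Let $X\in\mathfrak h(M)$ generate a circle action, and lift the action to $K_M^{-1}$ in the natural way. Denote by $W_X(k)$ the sum of its weights on $H^0(M,K_M^{-k})$. By the equivariant Riemann--Roch theorem and Kodaira vanishing, $W_X(k)$ is a polynomial in $k\ge0$ of degree at most $m+1$, and $W_X(0)=0$. We shall use the following known results.

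\begin{theorem}\label{known}
Let $M$ be a Fano manifold.
\begin{enumerate}
\item[(a)] {\rm(\cite{Zhang}, see also \cite{PS})} If $M$ has a balanced embedding by $H^0(M,K_M^{-k})$, then $M$ is Chow polystable at level $k$.
\item[(b)] {\rm(\cite{Fut}, \cite[sections 2 and 3]{FOS})} Suppose that $M$ admits a K\"ahler--Einstein metric. Then the coefficient of $k^{m+1}$ in $W_X(k)$ is zero, and for $1\le p\le m$ the coefficient of $k^{m+1-p}$ is a non-zero multiple of $\FT{p}(X)$. If $M$ is Chow semistable at level $k$, then $W_X(k)=0$.
\end{enumerate}
\end{theorem}

The K\"ahler--Einstein assumption enters (b) only through the vanishing of the Futaki invariant, which says that the Hamiltonian of the natural lift has mean zero. It also implies, by Matsushima's theorem, that $\mathfrak h(M)$ is reductive. Hence a character of $\mathfrak h(M)$ vanishes if and only if it vanishes on the circle subgroups of a maximal torus.

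\begin{proposition}\label{converse}
Let $M$ be a K\"ahler--Einstein Fano manifold on which some $\FT{p}$ is non-zero. Then the least such $p$ is an even number $2r$. The set $S$ of levels at which $M$ is Chow semistable is finite, and $m\ge 2|S|+2r+1$.
\end{proposition}

\begin{proof}
Let $p$ be least, and choose a circle action with $\FT{p}(X)\ne0$. Then $W_X$ has degree $m+1-p$. Serre duality gives
$$W_X(-1-k)=(-1)^{m+1}W_X(k),$$
so this degree has the parity of $m+1$, and $p$ is even. The polynomial $W_X$ vanishes at $0$ and $-1$, and at $k$ and $-1-k$ for every $k\in S$. Hence $2|S|+2\le m+1-p$.
\end{proof}

\section{The Hilbert series of some $\bfP^1$-bundles}

A \emph{datum} $\cD$ is a finite list of pairs of integers $(n_\alpha,l_\alpha)$ with $n_\alpha\ge2$ and $|l_\alpha|\le n_\alpha/2$. Repetitions are allowed, and $\cD\cup\cD'$ denotes the concatenation of two lists. The \emph{cost} of $\cD$ is
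$$c(\cD)=\sum_\alpha \frac{l_\alpha^2}{n_\alpha}.$$
We associate with $\cD$ the manifold
$$M_\cD=\bfP\big(\mathcal O\oplus\mathcal O(l_1,l_2,\dots)\big)\longrightarrow\prod_\alpha\bfP^{n_\alpha-1},$$
of dimension $m=1+\sum_\alpha(n_\alpha-1)$. It is the toric Fano manifold with anticanonical polytope
$$P=\Big\{(t,y)\ \Big|\ |t|\le1,\ \ y_{\alpha,i}\ge-1\ (1\le i\le n_\alpha),\ \ \sum_{i=1}^{n_\alpha}y_{\alpha,i}=l_\alpha t\Big\},$$
the lattice being given by the integral points. In particular $K_{M_\cD}^{-1}$ is very ample.

Sorting the lattice points of $kP$ by their first coordinate, we get
$$H^0(M_\cD,K_{M_\cD}^{-k})=\bigoplus_{j=-k}^kV_{k,j}.$$
Let $z_\alpha$ be homogeneous coordinates on $\bfP^{n_\alpha-1}$, and let $\zeta$ be the coordinate on the fibre. Then $V_{k,j}$ is $\zeta^j$ times the space of polynomials of degree $kn_\alpha+jl_\alpha$ in each $z_\alpha$. The group $G=U(1)\times\prod_\alpha SU(n_\alpha)$ acts on $M_\cD$, and for fixed $k$ the $V_{k,j}$ are pairwise inequivalent irreducible representations of $G$. Put
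\begin{equation}\label{wv}
w(k,j)=\frac{\dim V_{k,j}}{\dim V_{k,0}}=\prod_\alpha\prod_{i=1}^{n_\alpha-1}\Big(1+\frac{jl_\alpha}{kn_\alpha+i}\Big),
\qquad
v(t)=\prod_\alpha\Big(1+\frac{l_\alpha t}{n_\alpha}\Big)^{n_\alpha-1}.
\end{equation}
Up to a constant, $v(t)$ is the volume of the slice of $P$ at height $t$. We write
$$w(k,j)=s(k,j)\,e^{a(k,j)},$$
where $s>0$ is even in $j$ and $a$ is odd in $j$. Under concatenation of data, $w$, $v$ and $s$ are multiplicative, while $a$ and $c$ are additive. Finally put
$$W(k)=\sum_{j=-k}^k j\dim V_{k,j}.$$

\begin{lemma}\label{basic}
Suppose that $v$ is an even function.
\begin{enumerate}
\item[(a)] $M_\cD$ admits a K\"ahler--Einstein metric.
\item[(b)] If $W(k)\ne0$, then $M_\cD$ is Chow unstable at level $k$.
\item[(c)] For $1\le p\le m$, the character $\FT{p}$ vanishes if and only if the coefficient of $k^{m+1-p}$ in $W(k)$ vanishes.
\item[(d)] $e^{-c(\cD)}\le s(k,j)\le1$ for $|j|\le k$, and $e^{-c(\cD)}\le v(t)\le 1$ for $|t|\le1$.
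\end{enumerate}
\end{lemma}

\begin{proof}
The polytope $P$ is invariant under permutations of the $y_{\alpha,i}$ for each fixed $\alpha$. A point fixed by these permutations satisfies $y_{\alpha,i}=l_\alpha t/n_\alpha$, so it is determined by $t$. The barycenter of $P$ is such a point, and it has $t=0$ because $v$ is even. Thus (a) follows from the theorem of Wang and Zhu \cite{WZ}; it is also a case of \cite{KS}.

The sum of the lattice points of $kP$ is also a fixed point, with $t=W(k)$. Hence for every circle in the maximal torus, $W_X$ is a constant multiple of $W$. For the rotation of the fibres it is $\pm W$. Now (b) and (c) follow from Theorem \ref{known}.

For (d), observe that $s(k,j)^2=w(k,j)w(k,-j)$ and $v(t)^2=v(t)v(-t)$. Each is a product which contains, for each $\alpha$, exactly $n_\alpha-1$ factors $1-u$ with $0\le u\le l_\alpha^2/n_\alpha^2\le1/4$. In this range $1-u\ge e^{-2u}$.
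\end{proof}

The next proposition gives the stability. The inequalities in its proof are the one-dimensional case of the usual comparison between the lattice average and the integral of a concave function; see \cite{DLY} for spherical varieties.

\begin{proposition}\label{stable}
Suppose that $v$ is even, that $a(k,j)=0$ for all $|j|\le k$, and that $c(\cD)\le 1/(8k^2)$. Then $M_\cD$ is Chow polystable at level $k$.
\end{proposition}

\begin{proof}
Write $c=c(\cD)$. Put $p_j=w(k,j)/\sum_i w(k,i)$, and let $\mu$ be the probability measure on $[-k,k]$ proportional to $v(y/k)\,dy$. Both $(p_j)$ and $\mu$ have mean zero. We claim that
\begin{equation}\label{sigma}
\sigma_i:=\sum_jp_j\,(j-i)_+-\int(y-i)_+\,d\mu(y)>0
\end{equation}
for all integers $i$ with $|i|<k$. Put $h=k-i$, so that $1\le h\le 2k-1$. By Lemma \ref{basic}(d) the sum in \eqref{sigma} is at least $e^{-c}h(h+1)/(4k+2)$, and the integral is at most $e^{c}h^2/(4k)$. Their quotient is therefore at least
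$$e^{-2c}\,\frac{2k}{2k+1}\cdot\frac{h+1}{h}\ \ge\ e^{-2c}\,\frac{4k^2}{4k^2-1}\ >\ 1 .$$
This proves \eqref{sigma}.

For $x=(x_{-k},\dots,x_k)\in\bfR^{2k+1}$ put $\varphi_x(\rho)=\log\sum_je^{x_j+j\rho}$ and
$$F(x)=\int\inf_{\rho\in\bfR}\big(\varphi_x(\rho)-y\rho\big)\,d\mu(y)-\sum_jp_jx_j .$$
For $|y|<k$ the infimum is attained at the unique $\rho=\rho(y)$ with $\varphi_x'(\rho)=y$. Hence $F$ is of class $C^1$, and
\begin{equation}\label{gradF}
\frac{\partial F}{\partial x_j}=\int e^{x_j+j\rho(y)-\varphi_x(\rho(y))}\,d\mu(y)-p_j .
\end{equation}
Since the two means agree, $F$ does not change when an affine function of $j$ is added to $x_j$.

Let $g$ be the least concave function on $[-k,k]$ with $g(j)\ge x_j$ for all $j$. It is the sum of an affine function and $-\sum_{|i|<k}\kappa_i(y-i)_+$, where $\kappa_i\ge0$. From $\varphi_x(\rho)\ge\max_j(x_j+j\rho)$ we see that the infimum in $F$ is at least $g(y)$. It follows that
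$$F(x)\ \ge\ \sum_{|i|<k}\kappa_i\sigma_i+\sum_jp_j\big(g(j)-x_j\big).$$
On the subspace $x_{-k}=x_k=0$ the function $g$ is determined by the $\kappa_i$, so by \eqref{sigma} the sublevel sets of $F$ in this subspace are bounded. Thus $F$ attains its minimum on $\bfR^{2k+1}$. Let $x$ be a minimum point.

In $V_{k,j}$ take the basis of monomials, each multiplied by $e^{x_j/2}$ and by the square root of its multinomial coefficient. Together these form a basis $\{s_a\}$ of $H^0(M_\cD,K_{M_\cD}^{-k})$ which is orthonormal for a $G$-invariant Hermitian product. We have
$$\sum_a|s_a|^2=e^{\varphi_x(\rho)}\prod_\alpha|z_\alpha|^{2kn_\alpha},
\qquad \rho=\log|\zeta|^2+\sum_\alpha l_\alpha\log|z_\alpha|^2 .$$
If $\omega_\alpha$ is the Fubini--Study form of $\bfP^{n_\alpha-1}$, then
$$\omega_{\mathrm{FS}}=\sum_\alpha\big(kn_\alpha+l_\alpha\varphi_x'(\rho)\big)\,\omega_\alpha+\frac{\sqrt{-1}}{2\pi}\,\varphi_x''(\rho)\,\partial\rho\wedge\overline\partial\rho .$$
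Consequently the function $y=\varphi_x'(\rho)$ pushes $\omega_{\mathrm{FS}}^m$ forward to a multiple of $\mu$.

By Schur's lemma the matrix \eqref{balanced} is block diagonal and is scalar on each $V_{k,j}$. Its trace on $V_{k,j}$ is the volume times the integral in \eqref{gradF}. At the minimum point this integral equals $p_j$, which is proportional to $\dim V_{k,j}$. So all the scalars are equal, the embedding is balanced, and Theorem \ref{known}(a) applies.
\end{proof}

\section{Estimates for the weights}

From now on $r\ge1$ is fixed. For a prime $d>r+1$ put $I_d=\{1,\dots,r+1,d\}$, and choose a non-zero integral solution $(\varepsilon_b)_{b\in I_d}$ of the $r+1$ equations
\begin{equation}\label{eps}
\sum_b\varepsilon_b=0,\qquad \sum_b\varepsilon_b\,b^{1-2i}=0\quad(0\le i\le r-1).
\end{equation}
A square matrix $(b^{\lambda})$ with distinct positive $b$ and distinct real $\lambda$ is invertible. Therefore
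$$\varepsilon_d\ne0\qquad\text{and}\qquad\gamma_d:=\sum_b\varepsilon_b\,b^{1-2r}\ne0 .$$

For $N\ge2$ we introduce two kinds of data.

\smallskip
$\bullet$ $\cB^\pm_{d,N}$ consists of $|\varepsilon_b|$ copies of the pair $(bN,\pm\sgn(\varepsilon_b)\,b)$ for each $b\in I_d$. Its cost is $N^{-1}\sum_b b|\varepsilon_b|$. The data $\cB^+_{d,N}$ and $\cB^-_{d,N}$ have opposite functions $a$.

$\bullet$ $\cP_N$ consists of the pairs $(N,1)$ and $(N,-1)$. Its cost is $2/N$, and it has $a=0$.
\smallskip

A finite concatenation of such data, with any values of $d$ and $N$, will be called \emph{admissible}. For $\cB^\pm_{d,N}$, the exponents of $1+t/N$ and $1-t/N$ in $v$ differ by $\pm\sum_b\varepsilon_b(bN-1)$, which is zero by \eqref{eps}. Thus $v$ is even for every admissible datum.

\begin{lemma}\label{odd}
There is a constant $C\ge1$, depending only on $r$, such that every admissible datum satisfies
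$$|a(k,j)|\le C\,c(\cD)\,k^{-2r}\qquad(k\ge1,\ |j|\le k).$$
Moreover, for $\cB^+_{d,N}$ with $d$ and $N$ fixed, we have $k^{2r}a(k,j)=A_{d,N}(j/k)+O(1/k)$ uniformly in $|j|\le k$. Here
$$A_{d,N}(t)=\beta_d\,N\big((N+t)^{-2r}-(N-t)^{-2r}\big),$$
and $\beta_d\ne0$ does not depend on $N$.
\end{lemma}

\begin{proof}
By additivity it is enough to treat $\cB^+_{d,N}$. From \eqref{wv},
$$2a(k,j)=\int_{k-j/N}^{k+j/N}g(x)\,dx,\qquad
g(x)=\sum_b\varepsilon_b\sum_{i=1}^{bN-1}\frac1{x+i/(bN)},$$
and $x\ge k/2$ on the interval of integration. For $f(u)=1/(x+u)$ the Euler--Maclaurin formula reads
\begin{align*}
\sum_{i=1}^{n-1}f(i/n)=n\int_0^1f-\frac{f(0)+f(1)}2
&+\sum_{i=1}^r\frac{B_{2i}}{2i}\,n^{1-2i}\big(x^{-2i}-(x+1)^{-2i}\big)\\
&+O(n^{-2r-1}x^{-2r-3}),
\end{align*}
where $B_{2i}$ are the Bernoulli numbers and the implied constant depends only on $r$. Put $n=bN$ and sum with the weights $\varepsilon_b$. By \eqref{eps} we are left with
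$$g(x)=\frac{B_{2r}}{2r}\,\gamma_d\,N^{1-2r}\big(x^{-2r}-(x+1)^{-2r}\big)+O\big(\|\varepsilon\|\,N^{-2r-1}x^{-2r-3}\big),$$
where $\|\varepsilon\|=\sum_b|\varepsilon_b|\ge|\gamma_d|$. In particular $g(x)=O(\|\varepsilon\|N^{1-2r}x^{-2r-1})$ for $x\ge1/2$, and so $a(k,j)=O(\|\varepsilon\|N^{-2r}k^{-2r})$. The first assertion follows because $\|\varepsilon\|/N$ is at most the cost.

For fixed $d$ and $N$ we have $g(x)=B_{2r}\gamma_dN^{1-2r}x^{-2r-1}+O(x^{-2r-2})$. Integration gives the second assertion with $\beta_d=-B_{2r}\gamma_d/(4r)$.
\end{proof}

We normalize the weight by putting
\begin{equation}\label{Phi}
\Phi_k(\cD)=k^{2r-2}\sum_{j=1}^kj\,s(k,j)\sinh a(k,j)=\frac{k^{2r-2}\,W(k)}{2\dim V_{k,0}} .
\end{equation}

\begin{lemma}\label{uniform}
Let $\cD$ and $\cD'$ be admissible, with $c(\cD)+c(\cD')\le1/C$. Then for all $k\ge1$,
$$|\Phi_k(\cD)|\le2,\qquad |\Phi_k(\cD\cup\cD')-\Phi_k(\cD)|\le 4C\,c(\cD').$$
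\end{lemma}

\begin{proof}
Let $s,a$ belong to $\cD$ and $s',a'$ to $\cD'$. By Lemma \ref{odd}, both $|a|$ and $|a+a'|$ are at most $k^{-2r}\le1$. Using Lemma \ref{basic}(d) we get $|s\sinh a|\le2k^{-2r}$ and
\begin{align*}
|ss'\sinh(a+a')-s\sinh a|
&\le(1-s')\,|\sinh(a+a')|+|\sinh(a+a')-\sinh a|\\
&\le(2+2C)\,c(\cD')\,k^{-2r}.
\end{align*}
It remains to note that $\sum_{j=1}^kj\le k^2$.
\end{proof}

The terms of the sum \eqref{Phi} may cancel. The data $\cP_N$ serve to remove such cancellations.

\begin{lemma}\label{pad}
Let $\cD$ be admissible.
\begin{enumerate}
\item[(a)] Fix $k$. If $a(k,j)\ne0$ for some $j$, then $\Phi_k(\cD\cup\cP_N)\ne0$ for all large $N$.
\item[(b)] Suppose that $k^{2r}a(k,j)=A(j/k)+O(1/k)$ uniformly in $|j|\le k$, for a continuous odd function $A\not\equiv0$ on $[-1,1]$. Then for all large $N$ the limit $\lim_{k\to\infty}\Phi_k(\cD\cup\cP_N)$ exists and is not zero.
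\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding $\cP_N$ multiplies the $j$-th term of \eqref{Phi} by
$$\pi_j(N)=\prod_{i=1}^{N-1}\Big(1-\frac{j^2}{(kN+i)^2}\Big)
=\prod_{i=1}^{j}\frac{\big((k+1)N+i-1\big)(kN-i+1)}{(kN+i)\big((k+1)N-i\big)} .$$
As a rational function of $N$, $\pi_j$ has a pole at $-j/k$, where $\pi_1,\dots,\pi_{j-1}$ are regular. So $\pi_1,\dots,\pi_k$ are linearly independent, and $\Phi_k(\cD\cup\cP_N)$ is a non-zero rational function of $N$.

(b) By \eqref{wv}, $s(k,j)=v(j/k)+O(1/k)$ for any fixed admissible datum. Hence \eqref{Phi} is, up to $O(1/k)$, a Riemann sum. The limit equals $\Psi(1/N)$, where
$$\Psi(u)=\int_0^1t\,v(t)A(t)\exp\Big(\big(u^{-1}-1\big)\log(1-u^2t^2)\Big)\,dt$$
and $v$ belongs to $\cD$. The function $\Psi$ is holomorphic for $|u|<1$. The coefficient of $u^h$ in the exponential is a polynomial in $t^2$ with leading term $(-t^2)^h/h!$. If $\Psi$ vanished identically, then $t\,v(t)A(t)$ would be orthogonal on $[0,1]$ to every polynomial in $t^2$, and $A$ would vanish. Therefore $\Psi$ has no zero in a punctured neighbourhood of the origin.
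\end{proof}

\section{Multiplicative relations}

In this section we construct admissible data of arbitrarily small cost for which $a(k,\cdot)$ vanishes at prescribed levels. We use the following upper bound sieve \cite[Theorem 2.3]{HR}. Let $a_1,a_2>0$ and $b_1,b_2$ be integers with $E=a_1a_2|a_1b_2-a_2b_1|\ne0$, and let $Z\ge2$. Then the number of integers $0\le z\le Z$ for which $a_1z+b_1$ and $a_2z+b_2$ are both prime is
\begin{equation}\label{sieve}
O\Big(\frac{E^2}{\phi(E)^2}\cdot\frac{Z}{\log^2Z}\Big),
\end{equation}
with an absolute implied constant. Here $\phi$ is Euler's function. The next consequence is standard and goes back to Erd\H os \cite{Erdos}.

\begin{lemma}\label{smooth}
Let $A>0$ and $B\ne0$ be integers. There is a constant $C(A,B)$ with the following property. If $0<\eta<1/2$ and $x$ is large enough, then $Ap+B$ has a prime factor greater than $x^{1-\eta}$ for at most $C(A,B)\,\eta\,x/\log x$ primes $p\in(x,2x]$.
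\end{lemma}

\begin{proof}
Write $Ap+B=hq$ with $q>x^{1-\eta}$ prime, so that $h\le3Ax^\eta$. Fix $h$ and put $g=\gcd(A,h)$. If there is any solution, then $g$ divides $B$, and the solutions in question have the form
$$p=p_0+(h/g)z,\qquad q=q_0+(A/g)z,\qquad 0\le z\le 2Ax/h .$$
For these two linear forms $E$ divides $hA|B|$. By \eqref{sieve} the number of solutions is $O\big(h\,\phi(h)^{-2}\,x/\log^2x\big)$, with a constant depending on $A$ and $B$. Now sum over $h$, using $\sum_{h\le y}h\,\phi(h)^{-2}=O(\log y)$.
\end{proof}

Finding multiplicative relations by counting integers without large prime factors is a familiar device, and questions on products of values of rational functions are studied in \cite{Elliott}. Here we need a relation which is sparse and which fails for one additional function. Divisors of rational functions are taken on the affine line.

\begin{proposition}\label{relation}
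Let $f_1,\dots,f_n,g\in\bfQ(N)$ be non-zero rational functions all of whose zeros and poles are rational. Suppose that the divisor of $g$ is not a $\bfQ$-linear combination of the divisors of the $f_h$. Then for every $\theta>0$ there are integers $\nu_N$ $(N\ge2)$, almost all zero, such that
$$\sum_N\frac{|\nu_N|}{N}<\theta,\qquad \prod_Nf_h(N)^{\nu_N}=1\quad(1\le h\le n),\qquad \prod_Ng(N)^{\nu_N}\ne1 .$$
\end{proposition}

\begin{proof}
Let $\ell_i(N)=u_iN+u_i'$ be pairwise non-proportional integral linear forms, with $u_i>0$, whose roots are all the zeros and poles of the given functions. Write $\ord_i$ for the order at the root of $\ell_i$. By assumption there are integers $\lambda_i$ with
$$\sum_i\lambda_i\ord_if_h=0\quad(1\le h\le n),\qquad \kappa:=\sum_i\lambda_i\ord_ig\ne0 .$$
Put $U=\prod_iu_i$, and choose positive integers $c_i\equiv u_i'\pmod{u_i}$. For a large prime $p\equiv1\pmod U$ the numbers
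$$N_i(p)=\frac{c_ip-u_i'}{u_i}$$
are large integers. They satisfy $\ell_i(N_i(p))=c_ip$ and, for $j\ne i$,
$$u_i\,\ell_j(N_i(p))=L_{ij}(p):=u_jc_i\,p+(u_iu_j'-u_ju_i') .$$
The constant term of $L_{ij}$ is not zero. By the choice of the $\lambda_i$,
\begin{equation}\label{composite}
\begin{split}
\prod_if_h(N_i(p))^{\lambda_i}&=\mathrm{const}\cdot\prod_{i\ne j}L_{ij}(p)^{\lambda_i\ord_jf_h},\\
\prod_ig(N_i(p))^{\lambda_i}&=\mathrm{const}\cdot p^\kappa\prod_{i\ne j}L_{ij}(p)^{\lambda_i\ord_jg},
\end{split}
\end{equation}
where the constants are non-zero and independent of $p$.

Fix $\eta>0$ small enough. By Lemma \ref{smooth} and the prime number theorem for arithmetic progressions, for large $x$ there are at least $x/(2\phi(U)\log x)$ primes $p\in(x,2x]$ with $p\equiv1\pmod U$ such that no $L_{ij}(p)$ has a prime factor greater than $x^{1-\eta}$. Choose a set $Q$ of $T=\lceil x^{1-\eta/2}\rceil$ such primes.

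To each subset $J\subset Q$ attach the cardinality $|J|$ and the positive integers $\prod_{p\in J}L_{ij}(p)$ for $i\ne j$. These integers are composed of primes not exceeding $x^{1-\eta}$, with exponents $O(T\log x)$. So there are at most $\exp(O(x^{1-\eta}\log x))$ possibilities, which is less than $2^T$ for large $x$. Two different subsets therefore have the same attached numbers. The difference of their characteristic functions is a non-zero vector $(\delta_p)\in\{0,\pm1\}^Q$ with
$$\sum_p\delta_p=0,\qquad \prod_pL_{ij}(p)^{\delta_p}=1\quad(i\ne j).$$

Let $\nu_N$ be the sum of $\lambda_i\delta_p$ over all $(i,p)$ with $N_i(p)=N$. By \eqref{composite} we have $\prod_Nf_h(N)^{\nu_N}=1$, while
$$\prod_Ng(N)^{\nu_N}=\prod_pp^{\kappa\delta_p}\ne1 .$$
Finally $\sum_N|\nu_N|/N=O(T/x)$, and this tends to zero as $x\to\infty$.
\end{proof}

Let $R_{k,j}(N)$ be the value of $e^{2a(k,j)}=w(k,j)/w(k,-j)$ for the datum $\cB^+_{d,N}$. Cancelling common factors in \eqref{wv}, we find for $1\le j\le k$ that
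\begin{equation}\label{R}
R_{k,j}(N)=\prod_{b\in I_d}\left(\frac{\prod_{i=-bj}^{bj-1}\big(b(k+1)N+i\big)}{\prod_{i=-bj+1}^{bj}(bkN+i)}\right)^{\varepsilon_b}.
\end{equation}
This is a rational function of $N$ with rational zeros and poles.

\begin{lemma}\label{indep}
Let $K\ge1$, and let $d>\max(r+1,K+1)$ be prime. Then the divisors of the functions $R_{k,j}$, $1\le j\le k\le K$, are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum\lambda_{k,j}\operatorname{div}R_{k,j}=0$. Put $\lambda_{k,j}=0$ outside the range $1\le j\le k\le K$, and
$$\delta_{q,j}=\lambda_{q-1,j}-\lambda_{q,j}\qquad(1\le j\le q\le K+1).$$
Consider a point $\xi>0$ whose denominator in lowest terms is $dq$, where $1\le q\le K+1$. The factors of \eqref{R} with $b\ne d$ do not vanish at $\xi$, because the denominators of their roots are prime to $d$. For $b=d$, the numerator has a simple zero at $\xi$ if $q\mid k+1$ and $\xi<j/(k+1)$, and no zero otherwise. Likewise the denominator has a simple zero if $q\mid k$ and $\xi<j/k$, and no zero otherwise. Since $\varepsilon_d\ne0$, we obtain
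\begin{equation}\label{order}
\sum_{q':\,q\mid q'}\ \sum_{j>q'\xi}\delta_{q',j}=0 .
\end{equation}

Suppose that some $\delta_{q,j}$ is non-zero. Take $q$ maximal, and then $j$ maximal. The $d-1\ge q$ integers strictly between $d(j-1)$ and $dj$ are prime to $d$, and one of them, say $i$, is congruent to $1$ modulo $q$. For $\xi=i/(dq)$ the left hand side of \eqref{order} equals $\delta_{q,j}$, a contradiction. Hence $\lambda_{q,j}=\lambda_{q-1,j}$ for all $q\ge j$. As $\lambda_{j-1,j}=0$, all the $\lambda_{q,j}$ vanish.
\end{proof}

\begin{corollary}\label{cheap}
Let $S$ be a finite set of positive integers, $k_0\notin S$ a positive integer, and $\theta>0$. There are a prime $d>r+1$ and integers $\nu_N$, almost all zero but not all zero, with the following property. The datum consisting of $|\nu_N|$ copies of $\cB^{\sgn\nu_N}_{d,N}$ for each $N$ has cost less than $\theta$, and satisfies
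$$a(k,j)=0\quad(k\in S,\ |j|\le k),\qquad a(k_0,1)\ne0 .$$
\end{corollary}

\begin{proof}
Choose $d$ as in Lemma \ref{indep} with $K=\max(S\cup\{k_0\})$. The datum in question has $e^{2a(k,j)}=\prod_NR_{k,j}(N)^{\nu_N}$, and its cost is $\big(\sum_bb|\varepsilon_b|\big)\sum_N|\nu_N|/N$. Apply Proposition \ref{relation}, taking for the $f_h$ the functions $R_{k,j}$ with $k\in S$, and $g=R_{k_0,1}$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the constant of Lemma \ref{odd}. Put $K=\max(S\cup\{1\})$ and
$$c_0=\min\Big(\frac1C,\ \frac1{8K^2}\Big).$$
Let $\cD$ be an admissible datum and $Z$ a finite set of positive integers disjoint from $S$. We call the pair $(\cD,Z)$ \emph{good} if
$$c(\cD)<c_0,\qquad a(k,\cdot)\equiv0\ \ \text{for }k\in S,\qquad \inf_{k\notin S\cup Z}|\Phi_k(\cD)|>0 .$$

We first show that a good pair exists. Apply Corollary \ref{cheap} with any $k_0\notin S$ and $\theta=c_0$, and call the resulting datum $\cD_0$. By Lemma \ref{odd} it satisfies $k^{2r}a(k,j)=A(j/k)+O(1/k)$ with
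$$A=\sum_N\nu_NA_{d,N}.$$
The rational function $A$ has a pole at each $N$ with $\nu_N\ne0$, so $A\not\equiv0$. By Lemma \ref{pad}(b) we can choose $N$ so large that $\cD=\cD_0\cup\cP_N$ has cost less than $c_0$ and $\Phi_k(\cD)$ tends to a non-zero limit. Then $Z=\{k\notin S\mid\Phi_k(\cD)=0\}$ is finite, and $(\cD,Z)$ is good.

Next suppose that $(\cD,Z)$ is good and $k_0\in Z$. Choose $\theta>0$ with
$$c(\cD)+\theta<c_0,\qquad 4C\theta<\inf_{k\notin S\cup Z}|\Phi_k(\cD)| .$$
If $a(k_0,\cdot)\not\equiv0$ for $\cD$, let $\cD'$ be the empty list. Otherwise let $\cD'$ be the datum of cost less than $\theta$ given by Corollary \ref{cheap}. In both cases $\cD\cup\cD'$ has $a(k,\cdot)\equiv0$ for $k\in S$, and $a(k_0,\cdot)\not\equiv0$. By Lemma \ref{pad}(a) there is an $N$ with
$$c(\cD'\cup\cP_N)<\theta\qquad\text{and}\qquad\Phi_{k_0}(\cD\cup\cD'\cup\cP_N)\ne0 .$$
By Lemma \ref{uniform}, the numbers $\Phi_k(\cD\cup\cD'\cup\cP_N)$ with $k\notin S\cup Z$ are still bounded away from zero. Thus the pair $(\cD\cup\cD'\cup\cP_N,\ Z\setminus\{k_0\})$ is good. After finitely many such steps we arrive at a good pair $(\cD,\emptyset)$.

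Put $M=M_\cD$. It is a toric Fano manifold, and it admits a K\"ahler--Einstein metric by Lemma \ref{basic}(a). For $k\in S$ it is Chow polystable at level $k$ by Proposition \ref{stable}. For $k\notin S$ we have $W(k)\ne0$ by \eqref{Phi}, so $M$ is Chow unstable at level $k$ by Lemma \ref{basic}(b). This proves (a).

For large $k$ the number $|\Phi_k(\cD)|$ lies between two positive constants, by goodness and Lemma \ref{uniform}. Since $\dim V_{k,0}$ is a polynomial of degree $m-1$, it follows from \eqref{Phi} that $W$ has degree exactly $m+1-2r$. Now (b) follows from Lemma \ref{basic}(c).
\end{proof}

We restate the result in the language of \cite{FOS}. For a toric Fano manifold with anticanonical polytope $P\subset\bfR^m$, write the Hilbert series as
$$H(\mathbf b,t)=\sum_{k\ge0}\ \sum_{y\in kP\cap\mathbb Z^m}e^{-t(\langle\mathbf b,y\rangle+(m+1)k)}=\sum_{i\ge-m-1}C_i(\mathbf b)\,t^i .$$
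The point $\mathbf b=0$ corresponds to the regular Reeb vector field. There the first variation is
$$d_{\mathbf b}H(0,t)=-t\sum_{k\ge1}\Big(\sum_{y\in kP\cap\mathbb Z^m}y\Big)\,q^k,\qquad q=e^{-(m+1)t}.$$
For our manifolds the inner sum is $W(k)$ times a fixed non-zero vector. We obtain the following.

\begin{corollary}
For every finite set $S$ of positive integers and every $r\ge1$ there is a K\"ahler--Einstein toric Fano manifold with these two properties. The coefficient of $q^k$, $k\ge1$, in the first variation of its Hilbert series vanishes exactly when $k\in S$. The first variations of $C_{-m-1},\dots,C_{-m-2+2r}$ vanish at $\mathbf b=0$, and that of $C_{-m-1+2r}$ does not.
\end{corollary}

\section{Examples}

\begin{example}\label{NPex}
The manifold of \cite{NP} and \cite{OSY} is $M_\cD$ for the datum
$$\cD=\big((2,1),(2,1),(2,1),(4,-2)\big).$$
Here $v(t)=(1-t^2/4)^3$ is even. With $z=2k+1$ we have
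$$\dim V_{k,j}=\tfrac13(z+j)^3(z-j)\big(4(z-j)^2-1\big),$$
and therefore
$$W(k)=-\frac{2z}3\sum_{j=-k}^kj^2(z^2-j^2).$$
This polynomial has degree $6=m-1$ and is negative for all $k\ge1$. So this manifold realizes the case $S=\emptyset$, $r=1$ of Theorem \ref{main}.
\end{example}

\begin{example}
For $r=1$ and $d=3$ we may take $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,-2,1)$. The datum $\cB^+_{3,N}$ gives the K\"ahler--Einstein manifold
$$\bfP\big(\mathcal O\oplus\mathcal O(1,3,-2,-2)\big)\longrightarrow\bfP^{N-1}\times\bfP^{3N-1}\times\bfP^{2N-1}\times\bfP^{2N-1}.$$
The function $A_{3,N}$ has constant sign on $(0,1]$. Hence $\Phi_k$ has a non-zero limit, and $\FT{2}\ne0$. In the same way, for any $r$ a single datum $\cB^+_{d,N}$ already gives a manifold satisfying part (b) of Theorem \ref{main}. The arithmetic of section 5 is needed only for part (a).
\end{example}

\begin{example}
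Some bound on the cost is needed in the proof of Proposition \ref{stable}. Let $\cD$ consist of $n$ copies of $\cP_2$, so that $a\equiv0$. At level $k=1$ we have $w(1,\pm1)=(8/9)^n$, while $v(t)=(1-t^2/4)^n$. The sum in \eqref{sigma} with $i=0$ decays exponentially in $n$, and the integral is of order $n^{-1/2}$. So \eqref{sigma} fails for large $n$. This is why the relations of section 5 have to be sparse.
\end{example}

\begin{remark}
Proposition \ref{converse} shows that the dimension of a manifold as in Theorem \ref{main} is at least $2|S|+2r+1$. The dimensions produced by our proof are very much larger, and we do not know the least possible dimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DLY} T.~Delcroix, K.~L.~Lee and N.~Yotsutani, Spherical secondary polytopes and equivariant Chow polytopes, arXiv:2611.41445.

\bibitem{Don} S.~K.~Donaldson, Scalar curvature and projective embeddings, I, J. Differential Geom. 59 (2001), 479--522.

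\bibitem{Elliott} P.~D.~T.~A.~Elliott, Arithmetic functions and integer products, Grundlehren Math. Wiss. 272, Springer, 1985.

\bibitem{Erdos} P.~Erd\H os, On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\phi$-function, Quart. J. Math. Oxford 6 (1935), 205--213.

\bibitem{Fut} A.~Futaki, Asymptotic Chow semi-stability and integral invariants, Internat. J. Math. 15 (2004), 967--979.

\bibitem{FOS} A.~Futaki, H.~Ono and Y.~Sano, Hilbert series and obstructions to asymptotic semistability, Adv. Math. 226 (2011), 254--284.

\bibitem{HR} H.~Halberstam and H.-E.~Richert, Sieve methods, Academic Press, 1974.

\bibitem{JR} C.~Jin and Y.~A.~Rubinstein, Asymptotics of quantized barycenters of lattice polytopes with applications to algebraic geometry, preprint, 2024.

\bibitem{KS} N.~Koiso and Y.~Sakane, Non-homogeneous K\"ahler--Einstein metrics on compact complex manifolds, in Curvature and topology of Riemannian manifolds, Lecture Notes in Math. 1201, Springer, 1986, 165--179.

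\bibitem{Mab1} T.~Mabuchi, An obstruction to asymptotic semistability and approximate critical metrics, Osaka J. Math. 41 (2004), 463--472.

\bibitem{Mab2} T.~Mabuchi, An energy-theoretic approach to the Hitchin--Kobayashi correspondence for manifolds, I, Invent. Math. 159 (2005), 225--243.

\bibitem{NP} B.~Nill and A.~Paffenholz, Examples of non-symmetric K\"ahler--Einstein toric Fano manifolds, arXiv:0905.2054.

\bibitem{Ono} H.~Ono, A necessary condition for Chow semistability of polarized toric manifolds, J. Math. Soc. Japan 63 (2011), 1377--1389.

\bibitem{OSY} H.~Ono, Y.~Sano and N.~Yotsutani, An example of asymptotically Chow unstable manifolds with constant scalar curvature, arXiv:0906.3836.

\bibitem{PS} D.~H.~Phong and J.~Sturm, Stability, energy functionals, and K\"ahler--Einstein metrics, Comm. Anal. Geom. 11 (2003), 565--597.

\bibitem{RTZ} Y.~A.~Rubinstein, G.~Tian and K.~Zhang, Basis divisors and balanced metrics, J. Reine Angew. Math. 778 (2021), 171--218.

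\bibitem{WZ} X.-J.~Wang and X.~Zhu, K\"ahler--Ricci solitons on toric manifolds with positive first Chern class, Adv. Math. 188 (2004), 87--103.

\bibitem{Zhang} S.~Zhang, Heights and reductions of semi-stable varieties, Compositio Math. 104 (1996), 77--105.

\end{thebibliography}

\end{document}
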